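\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\vep}{\varepsilon}
\newcommand{\on}{\text{ on }}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{A monotone construction for the inverse boundary crossing problem for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Cheng, Chadam and Saunders proved that every positive continuous survival
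function is realized by the first passage of a given diffusion to a unique
upper-semi-continuous boundary, and that this boundary is the free boundary of a
variational inequality. We give a short proof of their theorem, including the
well-posedness of the variational inequality, which they quote from an earlier
paper. The boundary is obtained from a formula: it is the pointwise infimum, over
all finite sets of killing times, of a quantile of the surviving mass. The proof
needs no compactness theorem for boundaries, no convergence theorem for hitting
times, no optimal stopping and no penalized equation.

\medskip\noindent
\textit{AMS subject classifications.} 60J60, 35R35.\\
\textit{Key words.} Inverse boundary crossing problem, diffusion processes,
stochastic order, viscosity solutions.
\end{abstract}

\section{Introduction}\label{intro}

Consider the solution $X$ of
\[
dX_t=\mu(X_t,t)\,dt+\sigma(X_t,t)\,dB_t,\qquad t>0,
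\]
where $B$ is a Brownian motion in a filtration satisfying the usual conditions.
The coefficients are smooth, they and their derivatives are bounded, and
$\inf\sigma>0$. The initial value $X_0$ is independent of $B$ and has an arbitrary
law. Write $p_0(x,t)=\PP(X_t\le x)$ and $\rho_0=\partial_xp_0$.

By a \emph{boundary} we mean an upper-semi-continuous function
$b:(0,\infty)\to[-\infty,\infty)$. Equivalently, the set
$Q_b=\{(x,t)\mid t>0,\ x>b(t)\}$ is open. Its crossing time, survival probability
and survival distribution are
\[
\tau_b=\inf\{t>0\mid X_t\le b(t)\},\qquad p_b(t)=\PP(\tau_b>t),\qquad
w_b(x,t)=\PP(\tau_b>t,\ X_t>x).
\]
Two problems are attached to these objects.
\begin{enumerate}
\item \emph{The direct problem}: from $b$, find $\cP[b](t):=\PP(\tau_b\ge t)$.
\item \emph{The inverse problem}: from a survival function $p$, find $b$ with
$\cP[b]=p$.
\end{enumerate}

The inverse problem is attributed to Shiryaev; see \citet{ZS}. Working on models
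of default, \citet{AZ} recast it in terms of the density $U$ of the surviving
paths. With
\[
\cL_1U=U_t-\tfrac12(\sigma^2U)_{xx}+(\mu U)_x,\qquad
\cL w=w_t-\tfrac12(\sigma^2w_x)_x+\mu w_x,
\]
their free boundary problem is
\begin{equation}\label{UFBP}
\begin{gathered}
\cL_1U=0\text{ in }Q_b,\qquad U=0\text{ for }x\le b(t),\qquad
U(\cdot,0)=\rho_0(\cdot,0),\\
\dot p(t)=-\tfrac12(\sigma^2U)_x\big|_{x=b(t)}\quad\text{for }t>0.
\end{gathered}
\end{equation}
Formal integration over $(x,\infty)$ leads to
\begin{equation}\label{WFBP}
\cL w=0\text{ in }Q_b,\qquad w=p\text{ and }w_x=0\text{ for }x\le b(t),\qquad
w(\cdot,0)=1-p_0(\cdot,0),
\end{equation}
and from there to the variational inequality
\begin{equation}\label{VI}
\max\{\cL w,\ w-p\}=0,\qquad w(\cdot,0)=1-p_0(\cdot,0).
\end{equation}
\citet{CCCS06} solved \eqref{VI} in the viscosity sense (Definition~\ref{defvisc}
below) by penalization. \citet{CCCS11} then proved that its free boundary solves
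the inverse problem. To do so they discretize a rough boundary at specially
chosen ``landmark'' times, develop a second viscosity theory for the direct
problem, and apply Harnack's inequality to the free boundary.

There is also a probabilistic line of work, which allows discontinuous $p$.
\citet{An} solved a two-sided Brownian problem by discretizing $p$, extracting a
convergent subsequence of barriers, and proving that their hitting times
converge. \citet{EJ} take existence from her argument and prove uniqueness for
Brownian motion using optimal stopping and the landmark times. \citet{BEES} derive
the Brownian result from a monotonicity principle modeled on optimal transport.
\citet{KK} prove uniqueness by stochastic ordering, and \citet{KSav} treat wide
classes of processes by combining this with $\Gamma$-convergence and an adapted
landmark approximation. These papers do not address \eqref{VI}. Recently
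\citet{DZ} solved the analogue of \eqref{VI} for reflected Brownian motion by
optimal stopping; to identify the crossing law they follow \citet{CCCS11}.

Put $b^*_-(t)=\limsup_{s\nearrow t}b(s)$, and let
\begin{align*}
B_0&=\bigl\{\text{boundaries }b\ \big|\ b=b_-^*,\ \
\PP\bigl(X\ge b\on(0,\vep)\text{ for some }\vep>0\bigr)=1\bigr\},\\
P_0&=\bigl\{p\in C([0,\infty))\ \big|\ p\text{ is positive and nonincreasing},\
p(0)=1\bigr\}.
\end{align*}
A \emph{classical solution} of \eqref{WFBP} is a pair $(w,b)$ satisfying those
equations, with
\[
w+p_0\in C(\R\times[0,\infty)),\qquad w_x\in C(\R\times(0,\infty)),\qquad
w_t,w_{xx}\in C(Q_b).
\]
For \eqref{UFBP} the requirements are $U-\rho_0\in C(\R\times[0,\infty))$ and
$U_t,U_{xx}\in C(Q_b)$. We make explicit three conventions that are tacit in
\citet{CCCS11}. The domain $Q_b$ is open. The function $w+p_0$, respectively
$U-\rho_0$, is bounded on each strip $\R\times[0,T]$; some growth condition is
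indispensable (Remark~\ref{growth}). The values of $w$ and $(\sigma^2U)_x$ at
$x=b(t)$ are limits as $x\searrow b(t)$ with $t$ fixed, also when $b(t)=-\infty$.
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[\citealp{CCCS11}, Theorem 1]\label{main}\leavevmode
\begin{enumerate}
\item For each $p\in P_0$, problem \eqref{VI} has exactly one viscosity solution
$w$. It satisfies
\begin{equation}\label{bounds}
0\le1-w(x,t)-p_0(x,t)\le1-p(t),\qquad w(\cdot,t)\text{ is nonincreasing},
\end{equation}
for all $x\in\R$ and $t\ge0$. Thus $\cB[p](t):=\inf\{x\mid w(x,t)<p(t)\}$, $t>0$,
is well defined.
\item If $p\in P_0$, then $\cB[p]\in B_0$ and $\cP[\cB[p]]=p$.
\item If $b\in B_0$, then $\cP[b]\in P_0$ and $\cB[\cP[b]]=b$.
\item Let $p\in P_0$. If $(w,b)$ is a classical solution of \eqref{WFBP}, or
$(U,b)$ is a classical solution of \eqref{UFBP}, then $\cP[b]=p$.
\end{enumerate}
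\end{theorem}

The idea is the following. Given a finite set of times $F$, kill the lowest paths
at each $s\in F$, leaving mass $p(s)$. For \emph{every} $t>0$, in $F$ or not, let
$b_F(t)$ be the level above which the paths alive just before $t$ have mass
$p(t)$. Then $b_F$ is upper-semi-continuous and decreases as $F$ grows, and we
show that
\begin{equation}\label{formula}
\cB[p](t)=\inf_F\,b_F(t).
\end{equation}
The infimum has the right crossing law because staying strictly above it on a
compact interval is an increasing union of open events, while staying weakly
above it is a decreasing intersection of closed events. With $b$ in hand there is
no need to construct a solution of \eqref{VI}: one checks that $w_b$ is a
solution. A single comparison argument then gives the uniqueness of both $w$ and
$b$.

Several ingredients are borrowed. The killing scheme is Anulova's. The
monotonicity of the surviving mass under refinement of the grid appears in
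\citet{DFPS} and is implicit in the stopping problem of \citet{EJ}; such order
arguments were brought to the inverse problem by \citet{KK}.
Section~\ref{direct} adapts Brownian arguments of \citet{EJ}, and our maximum
principle arguments are of a standard kind. What we have not seen before is the
use of monotonicity on the boundaries themselves, over all finite grids at once.
This step replaces the extraction of a limiting barrier, the convergence of
hitting times and the landmark times.

Section~\ref{direct} characterizes $B_0$ in terms of $p_b$, and
Section~\ref{construction} constructs the boundary. Neither uses partial
differential equations. Section~\ref{viscosity} treats \eqref{VI}, and
Section~\ref{inverse} proves Theorem~\ref{main}. Nearly all of that last section
concerns the fourth assertion, which \citet{CCCS11} reduce to two facts whose
verification they omit. Only standard results are quoted, and they are stated
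where they are first needed.

\section{Survival probabilities of upper-semi-continuous boundaries}\label{direct}

We use three standard facts.
\begin{itemize}
\item[(A)] Let $\Lambda(x,t)=\int_0^x dz/\sigma(z,t)$. If $X$ starts from any
point at time $s$, the law of $(\Lambda(X_r,r))_{s\le r\le t}$ is equivalent to
that of a Brownian motion with the same starting point. Indeed, this process has
unit diffusion coefficient and a smooth drift of at most linear growth, so
Girsanov's theorem applies \citep[Proposition 5.3.6]{KS}. In particular, $X_t$ has
no atoms for $t>s$, and with positive probability $X$ stays uniformly close on
$[s,t]$ to any given continuous path with the same starting point.
\item[(B)] The function $y\mapsto\PP(X_t>x\mid X_s=y)$ is nondecreasing, since
solutions with ordered starting points remain ordered
\citep[Proposition 5.2.18]{KS}.
\item[(C)] In the path space $C([0,\infty))$, the probability of the union of an
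upward directed family of open sets is the supremum of their probabilities,
since a countable subfamily has the same union. The dual statement holds for
downward directed families of closed sets.
\end{itemize}

Let $b$ be a boundary. For a continuous path $\omega$, the function $\omega-b$ is
lower-semi-continuous and attains its minimum on each $[s,t]\subset(0,\infty)$.
Hence $\{\omega>b\on[s,t]\}$ is an open set of paths. Semi-continuity also gives
$\{\tau_b>t\}=\{X>b\on(0,t]\}$ for $t>0$, so $\tau_b$ is a stopping time, and
$X_{\tau_b}\le b(\tau_b)$ when $0<\tau_b<\infty$.

\begin{lemma}\label{touch}
For every boundary $b$ and $t>0$, we have $p_b(t)=\PP(X\ge b\on(0,t])$.
\end{lemma}

\begin{proof}
It suffices to show that $\PP(\min_{[s,t]}(X-b)=0)=0$ for each rational
$s\in(0,t)$. By (A), after replacing $b(r)$ by $\Lambda(b(r),r)$, we may assume
that $X$ is a Brownian motion. The minimum is then the sum of $X_s$, which has no
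atoms, and the independent variable $\min_{s\le r\le t}(X_r-X_s-b(r))$.
\end{proof}

\begin{lemma}\label{support}
Suppose $\tau_b>0$ almost surely. If $t>0$ and $I\subset(b^*_-(t),\infty)$ is a
nonempty open interval, then $\PP(\tau_b\ge t,\ X_t\in I)>0$.
\end{lemma}

\begin{proof}
Choose $s\in(0,t)$ with $p_b(s)>0$. By the Markov property it is enough to show
that, starting from any $y>b(s)$ at time $s$, the process has positive probability
of staying above $b$ on $[s,t)$ and ending in $I$. Fix $z\in I$. For small
$\eta>0$,
\[
b<y-\eta\on[s,s+\eta],\qquad b<z-\eta\on[t-\eta,t),\qquad[z-\eta,z+\eta]\subset I.
\]
Take $K>\max\{y,z,\eta+\max_{[s,t]}b\}$, and consider the piecewise linear path
with values $y,K,K,z$ at times $s,s+\eta,t-\eta,t$. Every path within $\eta$ of it
has the required properties, and (A) applies.
\end{proof}

\begin{proposition}\label{B0}
A boundary $b$ belongs to $B_0$ if and only if $p_b\in P_0$. In that case
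$\cP[b]=p_b$, and for $t>0$,
\begin{equation}\label{recover}
w_b(x,t)<p_b(t)\iff x>b(t).
\end{equation}
\end{proposition}

\begin{proof}
Letting $t\searrow0$ in Lemma~\ref{touch} shows that the probabilistic condition
in $B_0$ says exactly that $p_b(0)=1$. We may therefore assume this. The
difference
\[
p_b(t)-w_b(x,t)=\PP\bigl(\tau_b\ge t,\ b(t)<X_t\le x\bigr)
\]
is positive precisely when $x>b(t)$, by Lemma~\ref{support}. This gives
\eqref{recover}, and also $p_b>0$. Next, $\tau_b\ge t$ forces $X_t\ge b^*_-(t)$, so
\[
\PP(\tau_b=t)=\PP\bigl(\tau_b\ge t,\ b^*_-(t)\le X_t\le b(t)\bigr).
\]
This is zero if $b^*_-(t)=b(t)$, and positive otherwise, again by
Lemma~\ref{support}. Thus $p_b$ is continuous if and only if $b=b^*_-$, and then
$\cP[b]=p_b$.
\end{proof}

\section{Monotone approximation of the boundary}\label{construction}

Throughout this section $p\in P_0$ is fixed, and $F,G$ denote nonempty finite
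subsets of $(0,\infty)$.

\begin{definition}
For $x\in\R$ and $t>0$, with $\min\emptyset=\infty$ and $\sup\emptyset=-\infty$,
set
\begin{gather*}
\tau_F=\min\{s\in F\mid X_s\le b_F(s)\},\qquad
w_F(x,t)=\PP(\tau_F\ge t,\ X_t>x),\\
b_F(t)=\sup\{x\mid w_F(x,t)\ge p(t)\}.
\end{gather*}
\end{definition}

This is a finite recursion, because $\{\tau_F\ge t\}$ involves $b_F$ only at the
points of $F$ strictly before $t$. The function $w_F(\cdot,t)$ decreases
continuously from $\PP(\tau_F\ge t)$ to $0$. Hence $b_F(t)<\infty$ and
\begin{equation}\label{level}
x\le b_F(t)\iff w_F(x,t)\ge p(t).
\end{equation}
Moreover, $w_F(b_F(t),t)=p(t)$ whenever $\PP(\tau_F\ge t)\ge p(t)$. Since $p$ is
nonincreasing, induction over the points of $F$ gives
\begin{equation}\label{cut}
\PP(\tau_F>s)=p(s),\qquad
\PP(\tau_F>s,\ X_s>x)=\min\{w_F(x,s),p(s)\}\qquad\forall s\in F.
\end{equation}

\begin{lemma}\label{usc}
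The function $b_F$ is upper-semi-continuous.
\end{lemma}

\begin{proof}
Let $(x_n,t_n)\to(x,t)\in\R\times(0,\infty)$ with $x_n\le b_F(t_n)$. For large
$n$, every point of $F$ before $t$ is also before $t_n$, so
\[
p(t_n)\le w_F(x_n,t_n)\le\PP(\tau_F\ge t,\ X_{t_n}>x_n).
\]
Since $\PP(X_t=x)=0$, in the limit $p(t)\le w_F(x,t)$. That is, $x\le b_F(t)$.
\end{proof}

\begin{lemma}\label{order}
If $\theta$ is a stopping time with $\PP(\theta>s)=p(s)$ for all $s\in F$, then
\begin{equation}\label{dom}
\PP(\theta\ge t,\ X_t>x)\le w_F(x,t)\qquad\forall x\in\R,\ t>0.
\end{equation}
In particular, $b_G\le b_F$ whenever $G\supset F$.
\end{lemma}

\begin{proof}
For $t\le\min F$ the right side is $\PP(X_t>x)$, and there is nothing to prove.
Suppose \eqref{dom} holds at time $s\in F$. By \eqref{cut},
\[
\PP(\theta>s,\ X_s>y)\le\min\{w_F(y,s),p(s)\}=\PP(\tau_F>s,\ X_s>y)
\qquad\forall y.
\]
Let $t>s$ with $F\cap(s,t)=\emptyset$, and put $g(y)=\PP(X_t>x\mid X_s=y)$. By (B)
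the sets $\{g>u\}$, $0<u<1$, are half-lines, and $X_s$ has no atoms. Integrating
the last inequality over $u$ and using the Markov property, we obtain
\[
\PP(\theta\ge t,\ X_t>x)\le\E[g(X_s);\theta>s]\le\E[g(X_s);\tau_F>s]=w_F(x,t).
\]
This proves \eqref{dom} by induction. For the last claim take $\theta=\tau_G$ and
use \eqref{level}.
\end{proof}

\begin{theorem}\label{exist}
The function $b=\inf_Fb_F$ belongs to $B_0$, and $p_b=p$.
\end{theorem}

\begin{proof}
As an infimum of boundaries, $b$ is a boundary. Fix $0<s<t$.

The open sets of paths $\{\omega>b_F\on[s,t]\}$, indexed by $F\supset\{s,t\}$,
increase with $F$. Their union is $\{\omega>b\on[s,t]\}$: for such a path, the
open sets $\{r\mid\omega(r)>b_F(r)\}$ form a directed cover of the compact
interval $[s,t]$, so one of them covers it. If $X>b_F$ on $[s,t]$, then
$\tau_F\notin(s,t]$. Hence (C) and \eqref{cut} give
\[
p_b(t)\le\PP(X>b\on[s,t])=\sup_F\PP(X>b_F\on[s,t])\le1-p(s)+p(t).
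\]
Letting $s\searrow0$ yields $p_b(t)\le p(t)$.

The closed sets of paths $\{\omega\ge b\on F\}$, indexed by the sets $F$ with
$t\in F\subset(0,t]$, decrease to $\{\omega\ge b\on(0,t]\}$. If $\tau_F>t$, then
$X>b_F\ge b$ on $F$. Hence Lemma~\ref{touch}, (C) and \eqref{cut} give
\[
p_b(t)=\PP(X\ge b\on(0,t])=\inf_F\PP(X\ge b\on F)\ge p(t).
\]
Thus $p_b=p$ on $(0,\infty)$, and at $0$ by right-continuity.
Proposition~\ref{B0} shows that $b\in B_0$.
\end{proof}

\begin{remark}
Uniqueness of the boundary will follow from the next section, but it can also be
read off here. Suppose $\tilde b$ is a boundary with $p_{\tilde b}=p$.
Lemma~\ref{order} with $\theta=\tau_{\tilde b}$ gives $\tilde b\le b_F$ for all
$F$, so $\tau_b\le\tau_{\tilde b}$. These times have the same law, so they agree
almost surely, and $\tilde b=b$ by \eqref{recover}.
\end{remark}

\section{Viscosity solutions and survival distributions}\label{viscosity}

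We use the notion of solution in Definition 3 of \citet{CCCS11}.

\begin{definition}\label{defvisc}
Let $p\in P_0$. A continuous function $w$ on $\R\times(0,\infty)$ is a
\emph{viscosity solution} of \eqref{VI} if:
\begin{enumerate}
\item $w(\cdot,t)+p_0(\cdot,t)\to1$ uniformly as $t\searrow0$;
\item $0\le w\le p$, and $\cL w=0$ in the open set $\{w<p\}$;
\item $\cL\varphi(x,t)\le0$ whenever $\varphi$ is smooth, $0<\delta<t$, and the
restriction of $\varphi-w$ to $[x-\delta,x+\delta]\times[t-\delta,t]$ has a local
minimum at $(x,t)$.
\end{enumerate}
\end{definition}

Recall that $\cL$ and $\cL_1$ are hypoelliptic: a distributional solution of
$\cL u=0$ or $\cL_1u=0$ in an open set is smooth there \citep{Ho}.

\begin{proposition}\label{isvisc}
If $b\in B_0$, then $w_b$ is a viscosity solution for $p=p_b$ and satisfies
\eqref{bounds}.
\end{proposition}

\begin{proof}
Write $w=w_b$ and $\tau=\tau_b$. Since $\PP(\tau=t)=\PP(X_t=x)=0$ for $t>0$,
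dominated convergence shows that $w$ is continuous. It is nonincreasing in $x$,
lies between $0$ and $p$, and satisfies $1-w-p_0=\PP(\tau\le t,\ X_t>x)$. This
proves \eqref{bounds} and property 1.

\step{The equation.}
By \eqref{recover}, $\{w<p\}=Q_b$. For $\phi\in C_c^\infty(Q_b)$ put
\[
\Phi(x,t)=\int_{-\infty}^x\phi(y,t)\,dy,\qquad
g=\Phi_t+\tfrac12\sigma^2\Phi_{xx}+\mu\Phi_x.
\]
Then $g(x,t)=-\int_{-\infty}^x\cL^*\phi(y,t)\,dy$, where $\cL^*$ is the formal
adjoint of $\cL$. The function $\Phi$ vanishes for small $t$, for large $t$, and
for $x\le b(t)$. It\^o's formula and Fubini's theorem therefore give
\[
0=\E\int_0^\tau g(X_t,t)\,dt=-\iint w\,\cL^*\phi\,dy\,dt.
\]
So $w$ is a smooth solution of $\cL w=0$ in $Q_b$, which is property 2.

\step{The inequality.}
Let $\varphi$ be as in property 3. Add a constant so that $\varphi(x,t)=w(x,t)$,
shrink $\delta$, and replace $\varphi$ by $\chi\varphi+1-\chi$, where $\chi$ is a
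spatial cutoff supported in $(x-\delta,x+\delta)$ and equal to $1$ near $x$. Now
$\varphi\ge w$ on $\R\times[t-\delta,t]$, and $\varphi$ has bounded derivatives
there.

For $s\in(t-\delta,t)$, let $v$ be the survival distribution of the boundary that
equals $b$ on $(0,s]$ and $-\infty$ afterwards. This boundary lies in $B_0$, so
$v$ is continuous and $\cL v=0$ in $\R\times(s,\infty)$. Also $v\ge w$, with
equality at time $s$. Let $Y$ solve
\[
dY_r=(\sigma\sigma_x-\mu)(Y_r,t-r)\,dr+\sigma(Y_r,t-r)\,dB_r,\qquad Y_0=x.
\]
For smooth $u$, the drift of $u(Y_r,t-r)$ is $-\cL u(Y_r,t-r)$. Applying this to
$v$ and to $\varphi$,
\[
\varphi(x,t)\le v(x,t)=\E\,v(Y_{t-s},s)\le\E\,\varphi(Y_{t-s},s)
=\varphi(x,t)-\E\int_0^{t-s}\cL\varphi(Y_r,t-r)\,dr.
\]
Dividing by $t-s$ and letting $s\nearrow t$ gives $\cL\varphi(x,t)\le0$.
\end{proof}

For comparison arguments we use
\[
\psi(x,t)=e^{\lambda t}\cosh(x-M),
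\]
where $M\in\R$ is arbitrary and $\lambda$ is so large that $\cL\psi>0$. Suppose
that $u$ is continuous and bounded above on $\R\times(0,T]$, and that $u^+\to0$
locally uniformly as $t\searrow0$. If $u$ is positive somewhere, then for small
$\vep>0$ the function $u-\vep\psi$ attains a positive maximum on $\R\times(0,T]$.

\begin{lemma}\label{compare}
Let $v$ be a viscosity solution for $p\in P_0$. Let $w$ be continuous and bounded
on each $\R\times(0,T]$, with $w+p_0\to1$ locally uniformly as $t\searrow0$ and
$\cL w=0$ in $\{w<p\}$. Then $v\le w$.
\end{lemma}

\begin{proof}
Otherwise $v-w-\vep\psi$ attains a positive maximum on some $\R\times(0,T]$. At
that point $w<v\le p$, so nearby $w$ is smooth and $\cL w=0$. Property 3 for $v$,
with $\varphi=w+\vep\psi$ near the point, gives $\vep\cL\psi\le0$, a
contradiction.
\end{proof}

\section{Solution of the inverse boundary crossing problem}\label{inverse}

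\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}, assertions 1--3]
By Lemma~\ref{compare}, each $p\in P_0$ has at most one viscosity solution.

Let $b\in B_0$. By Propositions~\ref{B0} and~\ref{isvisc}, $\cP[b]=p_b\in P_0$, and
$w_b$ is the viscosity solution for $p_b$ and satisfies \eqref{bounds}. Then
\eqref{recover} says that $\cB[\cP[b]]=b$. This is assertion 3.

By Theorem~\ref{exist}, every $p\in P_0$ equals $\cP[b]$ for
$b=\inf_Fb_F\in B_0$. Applying the previous paragraph to this $b$ gives
assertions 1 and 2, as well as \eqref{formula}.
\end{proof}

\subsection{Classical solutions of the free boundary problems}

Here we need the strong maximum principle \citep[Chapter 2]{Fr}: if a nonnegative
solution of $\cL_1U=0$ in an open set vanishes at a point, it vanishes along every
path in the set that starts at that point and on which time does not increase.
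Note also that $\partial_x\cL=\cL_1\partial_x$. In particular,
Proposition~\ref{isvisc} with $b\equiv-\infty$ shows that $\rho_0$ is a smooth
solution of $\cL_1\rho_0=0$ for $t>0$.

\begin{lemma}\label{decr}
Let $(w,b)$ be a classical solution of \eqref{WFBP}, with $p$ replaced by any
$q\in C([0,\infty))$ such that $q(0)=1$. Then for each $T$ there is an $M$ with
$b<M$ on $(0,T]$, and $w_x<0$ in $Q_b$.
\end{lemma}

\begin{proof}
Choose $x_0$ with $\PP(X_0<x_0)>0$. Then $\liminf_{t\searrow0}p_0(x_0,t)>0$, so
\begin{equation}\label{early}
w(x_0,t)<q(t)\qquad\text{for all small }t>0.
\end{equation}
For these $t$ we have $b(t)<x_0$, and semi-continuity now provides $M$. We use this
$M$ in $\psi$, so that
\begin{equation}\label{tilt}
\psi_x<0=w_x\qquad\text{for }x\le b(t),\ 0<t\le T.
\end{equation}

Suppose $w(\cdot,t)$ fails to be nonincreasing for some $t\le T$. Recall that $w$
is bounded, that $w+p_0\to1$ locally uniformly as $t\searrow0$, and that $p_0$ is
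nondecreasing in $x$. So for small $\vep$ the function
\[
(w-\vep\psi)(y,t)+(-w-\vep\psi)(x,t),\qquad x\le y,\quad0<t\le T,
\]
attains a positive maximum, necessarily with $x<y$. Its derivatives in $x$ and $y$
vanish there, so $(x,t)$ and $(y,t)$ lie in $Q_b$ by \eqref{tilt}. The remaining
conditions for a maximum give
$\cL(w-\vep\psi)(y,t)+\cL(-w-\vep\psi)(x,t)\ge0$, contradicting
$\cL w=0<\cL\psi$.

Thus $-w_x$ is a nonnegative solution of $\cL_1U=0$ in $Q_b$. From a point
$(x,t)\in Q_b$ with $t\le T$, every earlier point of $Q_b$ can be reached by way
of the line $x=M$. So $w_x(x,t)=0$ would force $w(\cdot,s)\equiv q(s)$ for all
$s\in(0,t]$, contrary to \eqref{early}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assertion 4, for problem \eqref{WFBP}]
Let $v$ be the viscosity solution for $p$. Lemma~\ref{decr} gives $w\le p$ and
$\{w<p\}=Q_b$, so $v\le w$ by Lemma~\ref{compare}. If $v\ne w$, then
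$w-v-\vep\psi$ attains a positive maximum on some $\R\times(0,T]$, with $\psi$ as
in \eqref{tilt}. At that point $v<w\le p$, so nearby $v$ is smooth and $\cL v=0$.
The point lies in $Q_b$, since otherwise $0=w_x=v_x+\vep\psi_x<0$. Hence
$0\le\cL(w-v-\vep\psi)=-\vep\cL\psi$ there, which is false.

Therefore $w=v$ and $b=\cB[p]$. It follows that $\cP[b]=p$ and $w=w_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assertion 4, for problem \eqref{UFBP}]
Set
\[
w(x,t)=\int_x^\infty U(y,t)\,dy,\qquad q(t)=\int_\R U(y,t)\,dy.
\]
We show that $(w,b)$ is a classical solution of \eqref{WFBP} for $q$, and then
that $q=p$. If $b$ and $U$ were smooth up to the boundary, the second claim would
follow by differentiating $q$. The last two steps are needed because no such
regularity is assumed.

\step{Reduction to \eqref{WFBP}.}
Let $u$ be $U-\rho_0$ or $-U$. On $\R\times(0,T]$ it is bounded above, it is
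nonpositive outside $Q_b$, and $u^+\to0$ locally uniformly as $t\searrow0$. If $u$
were positive somewhere, $e^{-ct}u-\vep\psi$ would attain a positive maximum in
$Q_b$. For large $c$ this gives the contradiction
$0\le(\cL_1+c)(e^{-ct}u-\vep\psi)=-\vep(\cL_1+c)\psi<0$. Hence $0\le U\le\rho_0$.

The laws of $X_t$, $t\le T$, are tight. So $w$ and $q$ are continuous for $t>0$,
and $\int(\rho_0-U)\,dy\to0$ as $t\searrow0$. In particular, $q\to1$ and
$w+p_0\to1$ uniformly. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to
$0$ on $[1,\infty)$. For $(x,t)\in Q_b$ and $R>x$, integration by parts gives
\[
\partial_t\int_x^\infty U(y,t)\chi(y-R)\,dy
=-\tfrac12(\sigma^2U)_x+\mu U+O\bigl(\PP(X_t>R)\bigr).
\]
Letting $R\to\infty$ yields $w_t=-\frac12(\sigma^2U)_x+\mu U$, that is, $\cL w=0$
in $Q_b$. So $(w,b)$ is a classical solution for $q$, and Lemma~\ref{decr} applies.
Moreover $U(x,t)\to0$ as $x\searrow b(t)$; when $b(t)=-\infty$ this holds because
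$\sigma^2U$ is integrable and has a bounded derivative near $-\infty$. Thus
\begin{equation}\label{flux}
w_t(x,t)\to\dot p(t)\qquad\text{as }x\searrow b(t).
\end{equation}
Being monotone and everywhere differentiable on $(0,\infty)$, the function $p$ is
the integral of its derivative \citep[Theorem 7.21]{Ru}.

\step{The inequality $q\le p$.}
Fix $0<s<T$ and $M$ as in Lemma~\ref{decr}. For $0<\vep<1$ and $t\in[s,T]$ let
\[
m_\vep(t)=\max_{x\le M}\{w(x,t)+\vep x\},
\]
and let $x_\vep(t)$ be a maximizer. [This is an integrated form of the hodograph
transformation used by \citet{CCS22}.] Either $x_\vep(t)=M$, or $w_x=-\vep$ and
$w_{xx}\le0$ there. In both cases $x_\vep(t)>b(t)$ and $w_t(x_\vep(t),t)\le C$,
with $C$ independent of $\vep$ and $t$.

The function $r\mapsto w(x_\vep(t),r)+\vep x_\vep(t)$ touches the continuous
function $m_\vep$ from below at $t$. So the upper left derivative of $m_\vep$ at
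$t$ is at most $w_t(x_\vep(t),t)$. Consequently $m_\vep(t)-Ct$ is nonincreasing,
and $m_\vep(T)-m_\vep(s)\le\int_s^Tm_\vep'\,dt$. As $\vep\to0$ we have
$m_\vep\to q$, and $x_\vep(t)\to b(t)$ because $w_x<0$ in $Q_b$. By \eqref{flux}
and Fatou's lemma,
\[
q(T)-q(s)\le\int_s^T\dot p\,dt=p(T)-p(s).
\]
So $q$ is nonincreasing and $q\le p$. Also $q>0$, as $U>0$ in $Q_b$. Hence
$q\in P_0$, and the case of \eqref{WFBP} gives $q=\cP[b]$ and $w=w_b$. In
particular, $U(\cdot,t)$ is the density of $X_t$ on $\{\tau_b>t\}$.

\step{The inequality $q\ge p$.}
Let $\nu$ be the law of $\tau_b$, restricted to $(0,\infty)$. It has no atoms and
is carried by $\{b>-\infty\}$. Fix $K>0$. We claim that if $b(t)>-\infty$ and
$-\dot p(t)<K$, then for all large $n$,
\begin{equation}\label{local}
\nu\{s\in(t,t+h]\mid b(s)\le b(t)+r\}\le Kh+nr^2\qquad\forall h,r\in(0,1/n].
\end{equation}
Put $\sigma_0=\sigma(b(t),t)$ and choose $\kappa$ with
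$-\dot p(t)<\frac12\kappa\sigma_0^2<K$. By \eqref{UFBP},
$U(x,t)\le\kappa(x-b(t))$ in a right neighborhood of $b(t)$. For $z>0$, let
$\pi(z)$ be the probability that $X$, started from $b(t)+r+z\sqrt h$ at time $t$,
reaches $b(t)+r$ by time $t+h$. The fourth moment maximal inequality gives
$\pi(z)\le\min\{1,Cz^{-4}\}$. As $(h,r)\to0$, the process
$h^{-1/2}(X_{t+hu}-X_t)$, $0\le u\le1$, converges in law to $\sigma_0B$, so
$\pi(z)\to\PP(\sigma_0|B_1|\ge z)$. Conditioning on $X_t$, we bound the left side
of \eqref{local} by
\[
\kappa r^2+\kappa\sqrt h\int_0^\infty(r+z\sqrt h)\,\pi(z)\,dz+O(h^2)
=\kappa r^2+O(r\sqrt h)+\bigl(\tfrac12\kappa\sigma_0^2+o(1)\bigr)h,
\]
where $O(h^2)$ accounts for starting points beyond the neighborhood. Young's
inequality gives \eqref{local}.

Let $E_n$ be the set of $t$ with $b(t)>-\infty$ at which \eqref{local} holds. These
sets increase, and they are Borel because rational $h,r$ suffice. Take a nonempty
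compact $E\subset E_n$ of diameter at most $1/n$, and $r\in(0,1/n]$. Define
\[
t_0=\min E,\qquad t_{j+1}=\min\{s\in E\mid b(s)\ge b(t_j)+r\}
\]
for as long as the set is nonempty. As $b$ is upper-semi-continuous, the minima
exist, and the sequence increases and stops after $O(1/r)$ steps. Applying
\eqref{local} from each $t_j$ to the next, and from the last one to $\max E$, gives
$\nu(E)\le K\operatorname{diam}E+O(r)$.

Let $r\to0$. By inner regularity, $\nu(E_n\cap I)\le K|I|$ for all short intervals
$I$. Hence $\nu(dt)\le K\,dt$ on each $E_n$, and so on $\{-\dot p<K\}$. Since $K$
is arbitrary, $\nu(dt)\le-\dot p(t)\,dt$. Integration gives $1-q\le1-p$, and
therefore $\cP[b]=q=p$.
\end{proof}

\begin{remark}\label{growth}
Assertion 4 is false without a growth condition. Take $X=1+B$ and $b\equiv0$, and
let $g\not\equiv0$ be a Gevrey function of order less than $2$ supported in
$[1,2]$. Add to $w_b$ a small multiple of Tychonoff's series,
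\[
\vep\Bigl(g(t)+\sum_{k\ge1}\frac{2^kg^{(k)}(t)}{(2k)!}\,(x^+)^{2k}\Bigr).
\]
The sum solves \eqref{WFBP} with the same $b$ and all the required smoothness, but
for $p=p_b+\vep g\in P_0$.
\end{remark}

\end{document}
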